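\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Incomplete social learning in a changing environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'evy, P\k{e}ski and Vieille study agents who sample past actions while the state slowly changes. They show that a consensus forms and that, under a condition on signals and sampling, it is only just accurate enough to leave agents indifferent about acquiring information. I give a short proof of this theorem, under a weaker condition. The proof rests on the fact that, in a steady state, the logarithm of the popularity of an action has no drift.
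\end{abstract}

\section{Introduction}

When the best action changes from time to time, a society that learns by imitation needs some dissent. A minority that dies out while the consensus is right is no longer there to spread when the consensus becomes wrong. \citet{LPV22}, henceforth LPV, turn this observation into a limit on social learning. In their model, each agent samples $n$ past actions and may then buy a private signal. Buying is worthwhile until her confidence reaches a threshold $\hat p$. As the state becomes persistent, almost all samples are unanimous (their Theorems 2 and 3). Their main result (Theorem 4) gives a condition under which a unanimous sample induces a confidence of exactly $\hat p$. Welfare then tends to $\hat p$, as if agents sampled a single action.

This paper gives a short, self-contained proof of these results. The idea is as follows. Suppose that agents follow unanimous samples. A small minority is then multiplied in each period by at most some factor $A_0$ if the consensus is right, and by at most $A_1$ if it is wrong. In a steady state, its logarithm cannot fall on average. If the consensus is right a fraction $m$ of the time, one should therefore have
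\[
m\ln A_0+(1-m)\ln A_1\geq 0.
\]
This caps $m$, and when the cap is below $\hat p$ agents do not want to follow unanimous samples after all. One expectation makes the argument rigorous.

LPV prove the two halves of their theorem by separate analyses of the invariant measure. For one half, they take weak limits of equilibria and classify the limit dynamics at the endpoints. For the other, they invert the dynamics near a consensus and bound ratios of distribution functions, to show that a punctured neighborhood of the consensus has no mass. Neither analysis is needed here. The new argument also gives more: the hypothesis $A_0A_1<1$ is relaxed to $A_0^{\hat p}A_1^{1-\hat p}<1$. LPV's printed statement differs in two details from what their proof uses. I follow their proof on both, and show that the statement is false if either is read literally.

\medskip

The model descends from \citet{Ban} and \citet{BHW}, with sampling as in \citet{BF}. Changing states are also studied by \citet{MOS} and \citet{DGH}. The journal version of the source paper \citep{LPV24} establishes incomplete learning for sufficiently precise signals, and Corollary \ref{cor precise} below is a result of that kind. I have seen only the abstract of that version and the summary of its supplement, so theorem numbers and comparisons of proofs refer to the preprint.

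Two ingredients are borrowed. The deviation that yields consensus comes from LPV's outline of their Theorem 3, in the tradition of \citet{BF}. The principle that a surviving population has zero mean logarithmic growth is standard in mathematical ecology \citep{SBA,BS}, and LPV themselves treat log-popularity as a random walk when $n=2$. What I add is the comparison of the log growth rate with its chord. This turns the principle into a bound on the accuracy of the consensus.

\medskip

Section \ref{sec model} recalls the model. Section \ref{sec analysis} states the theorems and proves them in full, and Section \ref{sec concl} concludes. The appendices contain complements on which the theorems do not depend.

\section{The model}\label{sec model}

\subsection{States, actions and sampling}

The state $\theta_t\in\{0,1\}$ is a Markov chain that switches with probability $\lambda\in(0,\frac12)$ in each period. At each date, a continuum of new agents choose actions in $\{0,1\}$. An agent earns $1$ if she matches the current state and $0$ otherwise.

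Each agent first sees $n\geq2$ independently drawn past actions, whose unobserved ages are geometric with parameter $\rho\in(0,1]$. Let $\chi_t$ be the fraction of date-$t$ agents who play $1$, and let $x_t$ be the probability that an action sampled at date $t+1$ is $1$. Then $x_t=(1-\rho)x_{t-1}+\rho\chi_t$. Given $x_{t-1}=x$, a date-$t$ sample contains $k$ ones with probability $B_k(x):=\binom nk x^k(1-x)^{n-k}$. Set
\[
\Lambda:=\frac{\lambda}{1-(1-\rho)(1-2\lambda)}\leq\frac{\lambda}{\rho}.
\]

\subsection{Private signals}

After seeing her sample, the agent may buy a signal at cost $c\geq0$. A signal is identified with the posterior $q$ on state $1$ that it induces from a uniform prior, and $H_\theta$ is its right-continuous cdf in state $\theta$. Thus $H_0\geq H_1$. Signals are symmetric: $q$ has the same law in state $0$ as $1-q$ in state $1$.

A buyer with interim belief $p$ plays $1$ if $q>1-p$ and $0$ if $q<1-p$. She is right with probability
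\[
v(p)=p\,(1-H_1(1-p))+(1-p)H_0(1-p).
\]

\begin{assumption}
$d:=v(\frac12)-c-\frac12>0$.
\end{assumption}

Since $v$ is convex and symmetric, there is $\hat p\in(\frac12,1]$ such that $v(p)-c>\max(p,1-p)$ exactly when $p\in(1-\hat p,\hat p)$. Indifference at $\hat p$ reads
\begin{equation}\label{indiff}
c+\hat p\,H_1(1-\hat p)=(1-\hat p)\,H_0(1-\hat p).
\end{equation}

\subsection{Strategies and equilibrium}

A strategy determines the probability $\phi_\theta(k)$ of playing $1$ in state $\theta$ after sampling $k$ ones. Hence $\chi_t=\sum_kB_k(x_{t-1})\phi_{\theta_t}(k)$, and $x_t=g_{\theta_t}(x_{t-1})$ with
\begin{equation}\label{dyn}
g_\theta(x)=\sum_{k=0}^nB_k(x)\Big[(1-\rho)\frac kn+\rho\,\phi_\theta(k)\Big].
\end{equation}

An \emph{equilibrium steady state} (ESS) is a strategy together with an invariant law for $(\theta_t,x_t)$. Both must be unchanged when the labels $0$ and $1$ are swapped, and the strategy must be optimal given the beliefs $p_k:=\prob(\theta_t=1\mid k)$. Agents buy if $p_k\in(1-\hat p,\hat p)$, do not buy if $p_k\notin[1-\hat p,\hat p]$, and pick the more likely state given what they know. By symmetry, $p_k=1-p_{n-k}$. \emph{Welfare} $w$ is the expected payoff net of information costs.

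\section{Equilibrium analysis}\label{sec analysis}

Fix a date $t$ in a steady state, and write
\[
\theta=\theta_t,\qquad s=2\theta-1,\qquad x=x_{t-1},\qquad x'=x_t.
\]
The pairs $(\theta,x)$ and $(\theta_{t+1},x')$ have the same law. So $x$ and $x'$ have the same law and, for bounded measurable $f$,
\begin{equation}\label{stat}
\E[sf(x)]=(1-2\lambda)\,\E[sf(x')].
\end{equation}
Two numbers summarize the steady state:
\[
m:=\tfrac12+\E[sx],\qquad D:=\E[x(1-x)].
\]
The first sampled action matches the state with probability $m$, and two sampled actions differ with probability $2D$. By symmetry, $p_n$ is the probability that the first action matches the state, given that the sample is unanimous. Therefore
\begin{equation}\label{pnm}
|p_n-m|\leq\prob(0<k<n)\leq2(n-1)D.
\end{equation}

\subsection{Aggregate behavior: consensus}

Let $b$ be the probability that an agent buys a signal.

\begin{theorem}\label{th consensus}
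Every ESS satisfies
\[
cb+2dD\leq\Lambda\qquad\text{and}\qquad\max\big(m,\tfrac12+d\big)\leq w\leq m+\Lambda.
\]
\end{theorem}

The bound $D\leq\Lambda/(2d)$ is LPV's Theorem 3. By symmetry it implies their Theorem 2: as $\lambda\to0$, the law of $x$ converges to the uniform law on $\{0,1\}$.

\begin{proof}
An agent matches the state with probability $\kappa:=\frac12+\E[s\chi_t]$, and $w=\kappa-cb$. Taking $f(x)=x$ in \eqref{stat} gives
\[
m-\tfrac12=(1-2\lambda)\big[(1-\rho)(m-\tfrac12)+\rho(\kappa-\tfrac12)\big].
\]
This rearranges to $\kappa-m=\Lambda(2\kappa-1)\leq\Lambda$.

Consider an agent who copies her first sampled action, unless the second one contradicts it, in which case she buys a signal and follows it. A contradiction has probability $2D$. Given a contradiction, both states are equally likely, copying earns $\frac12$, and buying earns $\frac12+d$. She thus earns $m+2dD$, so that
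\[
m+2dD\leq w\leq m+\Lambda-cb.
\]
Finally, $w\geq\frac12+d$ because she could ignore her sample and buy.
\end{proof}

\subsection{Equilibrium welfare}\label{sec welfare}

Set
\[
h_\theta:=1-H_\theta(1-\hat p),\qquad A_\theta:=1-\rho+n\rho\,h_\theta.
\]
Since $h_1\geq v(\frac12)>\frac12$, one has $A_1>1$. Call an ESS \emph{regular} if
\begin{equation}\label{reg}
\phi_\theta(1)\leq h_\theta\quad\text{for }\theta=0,1.
\end{equation}
Every ESS with $p_{n-1}>1-\hat p$ is regular. Indeed, $p_1<\hat p$ in that case, so an agent who samples a single $1$ plays $1$ only after buying a signal $q\geq1-p_1>1-\hat p$.

\begin{theorem}\label{th main}
Assume that $\hat p<1$ and that
\begin{equation}\label{cond}
A_0^{\hat p}A_1^{1-\hat p}<1,
\end{equation}
which holds in particular if $A_0A_1<1$. There is $\lambda_0>0$ such that, for $\lambda<\lambda_0$, every regular ESS has $p_0=1-\hat p$ and $p_n=\hat p$.
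\end{theorem}

Combining this with \eqref{pnm} and Theorem \ref{th consensus} gives LPV's Corollary 2, with a rate.

\begin{corollary}\label{cor welfare}
In these equilibria, $|w-\hat p|\leq\big(1+\frac{n-1}{d}\big)\Lambda$.
\end{corollary}

The case $A_0A_1<1$ of Theorem \ref{th main} is LPV's Theorem 4. Condition \eqref{cond} is strictly weaker. For instance, with $n=3$, $\rho=1$ and free binary signals of precision $\frac34$, one has $A_0A_1=\frac{27}{16}$ but $A_0^3A_1=\frac{243}{256}$.

\paragraph{Remark (the printed statement).} The formulation above is the one used in LPV's Appendix D.\footnote{At an atom, that appendix averages $H_\theta$ with its left limit, which raises $h_\theta$. The proof below is unchanged if the $h_\theta$ are replaced by larger numbers in both \eqref{reg} and \eqref{cond}.} Their main text differs from it in two ways.
\begin{enumerate}
\item It has $H_\theta(1-\hat p)$ where their proof has $1-H_\theta(1-\hat p)$. For costly binary signals, the two products $A_0A_1$ coincide.
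\item It defines regularity by $p_{n-1}\geq1-\hat p$. Their proof starts from the strict inequality, and uses it only to obtain \eqref{reg}. Theorem \ref{th main} covers the tie whenever \eqref{reg} holds.
\end{enumerate}
Appendix \ref{app counter} gives a counterexample to each literal reading.

\medskip

When signals are precise and cheap, regularity can be dropped. The following is proved in Appendix \ref{app precise}.

\begin{corollary}\label{cor precise}
For each $n\geq2$ and $\rho\in(0,1]$ there is $\bar p<1$ with the following property. If signals are binary with precision $\pi$ and $\bar p<\pi-c<1$, then the conclusions of Theorem \ref{th main} and Corollary \ref{cor welfare} hold for every ESS.
\end{corollary}

\subsection{The limit to herding: Proof of Theorem \ref{th main}}

The next lemma bounds the accuracy of a population that follows unanimous samples.

\begin{lemma}\label{lem growth}
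Let $A_0\geq0$, $A_1>1$ and $r\in[\frac12,1)$ be any numbers with $A_0^rA_1^{1-r}\leq1$. There is a constant $C$, depending only on $n$, $A_1$ and $r$, such that
\[
m\leq r+CD
\]
in every ESS in which $\phi_\theta(0)=0$ and $1-\rho+n\rho\,\phi_\theta(1)\leq A_\theta$ for $\theta=0,1$.
\end{lemma}

\begin{proof}
Raise $A_0$ until $A_0^rA_1^{1-r}=1$. Then $\ln A_\theta=\gamma(s+2r-1)$, where $\gamma:=(\ln A_1)/(2r)>0$.

The bracket in \eqref{dyn} is $0$ for $k=0$, at most $A_\theta/n$ for $k=1$, and at most $1$ otherwise. Hence $x'\leq xR_\theta(x)$, where
\[
R_\theta(x):=A_\theta(1-x)^{n-1}+\sum_{k=2}^n\binom nk x^{k-1}(1-x)^{n-k}.
\]
This polynomial is positive on $[0,1]$, with $R_\theta(0)=A_\theta$ and $R_\theta(1)=1$. A $C^2$ function $f$ on $[0,1]$ lies within $\frac12\|f''\|_\infty\,x(1-x)$ of its chord. So there is a constant $M$ such that
\begin{equation}\label{chord}
\ln R_\theta(x)\leq(1-x)\ln A_\theta+Mx(1-x).
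\end{equation}

Since $x$ and $x'$ have the same law, for every $\ep>0$,
\[
0=\E\ln\frac{x'+\ep}{x+\ep}\leq\E\ln\frac{xR_\theta(x)+\ep}{x+\ep}.
\]
The last ratio lies between $1$ and $R_\theta(x)$. Letting $\ep\to0$, bounded convergence and \eqref{chord} give
\begin{equation}\label{growth}
0\leq\E\big[\one_{x>0}\ln R_\theta(x)\big]\leq\gamma\,\E\big[\one_{x>0}(1-x)(s+2r-1)\big]+MD.
\end{equation}

It remains to evaluate the right-hand side. The event $x=0$ implies $x'=0$ and has the same probability, so the two coincide almost surely. Then \eqref{stat} with $f(x)=\one_{x>0}$ gives $\E[s\one_{x>0}]=0$, whence
\[
\E[\one_{x>0}(1-x)s]=-\E[sx]=\tfrac12-m.
\]
Also, $\E[\one_{x>0}(1-x)]\leq\frac12$ by symmetry. Thus \eqref{growth} yields $0\leq\gamma(r-m)+MD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
By symmetry, it suffices to show that $p_n=\hat p$. All constants below are independent of $\lambda$ and of the ESS.

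\smallskip\noindent\textbf{Step 1: $p_n\leq\hat p$.} By \eqref{cond}, there is $r\in[\frac12,\hat p)$ with $A_0^rA_1^{1-r}\leq1$. If $p_n>\hat p$, then $p_0<1-\hat p$, so $\phi_\theta(0)=0$. By \eqref{reg}, Lemma \ref{lem growth} applies. Together with \eqref{pnm} and Theorem \ref{th consensus}, it gives
\[
\hat p<p_n\leq r+(C+2n)\frac{\Lambda}{2d},
\]
which is false for small $\lambda$.

\smallskip\noindent\textbf{Step 2: $p_n\geq\hat p$.} By \eqref{pnm} and Theorem \ref{th consensus}, $p_n\geq\frac12+d-O(\Lambda)>\frac12$ for small $\lambda$. Suppose that $p_n<\hat p$. Then all agents with unanimous samples buy a signal, and their mass is $x^n+(1-x)^n\geq2^{1-n}$. They play $0$ if $q\leq1-\hat p$ and $1$ if $q\geq\hat p$. In either state, each of these events has probability at least $\delta:=H_1(1-\hat p)$. So both $x'$ and $1-x'$ are at least $\rho\delta2^{1-n}$, and Theorem \ref{th consensus} gives
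\[
\Lambda\geq c\,2^{1-n}+2d\,\big(\rho\delta2^{1-n}\big)^2.
\]
The right-hand side is positive. Indeed, \eqref{cond} forces $A_0<1$, hence $H_0(1-\hat p)>0$, hence $c+\hat p\delta>0$ by \eqref{indiff}. The inequality is thus false for small $\lambda$.
\end{proof}

\section{Conclusion}\label{sec concl}

Herding is sustainable only if a minority regains, while the consensus is wrong, what it loses while the consensus is right. Measured in logarithms, this balance limits how often the consensus can be right, and no further knowledge of the invariant measure is needed. Regularity serves only to bound the weight that agents give to a lone dissenter. It can be dropped when information is precise and cheap (Appendix \ref{app precise}), but not when it is precise and expensive (Appendix \ref{app counter}). I do not know where the boundary between the two cases lies.

\appendix
\numberwithin{equation}{section}

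\section{Precise signals: Proof of Corollary \ref{cor precise}}\label{app precise}

With binary signals, $\hat p=\pi-c$ and $2d=2\hat p-1$. Moreover, $A_0\leq1-\rho+n\rho(1-\hat p)$ and $A_1\leq n$, so \eqref{cond} holds for $\hat p$ close to $1$. Regularity was used only in Step 1, under the hypothesis $p_n>\hat p$. It is therefore enough to show that this hypothesis implies $p_1<\hat p$.

Let $f(x)=(1-x)^n$. Then $\E[sf(x)]=-\prob(k=0)(2p_n-1)$, and $\prob(k=0)\geq2^{-n}$. Using $\E f(x')=\E f(x)$, \eqref{stat} and $\lambda\geq\rho\Lambda$,
\[
\E\big[\one_{\theta=0}\,(f(x')-f(x))\big]=-\frac{\lambda}{1-2\lambda}\,\E[sf(x)]\geq\rho\Lambda\,2^{-n}(2\hat p-1).
\]
On the other hand, $\phi_\theta(n)=1$ gives $\chi_t\geq x^n$, so $1-x'\leq(1-x)(1+(n-1)\rho x)$. By convexity, $(1+(n-1)u)^n-1\leq n^nu$ for $u\in[0,1]$. Hence
\[
f(x')-f(x)\leq\rho\,n^nx(1-x)^n\leq\rho\,n^{n-1}B_1(x).
\]
It follows that $\prob(k=1,\theta=0)\geq n(2n)^{-n}(2\hat p-1)\Lambda$. Since $\prob(k=1)\leq nD\leq n\Lambda/(2d)$,
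\[
1-p_1\geq(2n)^{-n}(2\hat p-1)^2.
\]
This exceeds $1-\hat p$ when $\hat p$ is close to $1$. \qed

\section{The printed statement: two counterexamples}\label{app counter}

\subsection{The product condition}

Let $n=2$ and $c=0$. Take atomless signals whose support is an interval $[1-\bar q,\bar q]$ with $\bar q<1$. Then $\hat p=\bar q$ and $H_\theta(1-\hat p)=0$, so the printed product equals $(1-\rho)^2<1$. An ESS exists for every $\lambda$ (LPV, Theorem 1), and it has $p_1=\frac12$.

If $p_0=1-\hat p$, then $\phi_\theta(0)=0$, because the event $q\geq\hat p$ is null. Also, $1-\rho+2\rho\phi_\theta(1)=1+2\rho ds$. Lemma \ref{lem growth} with $r=\frac12$ then gives $m\leq\frac12+O(\Lambda)$, which contradicts Theorem \ref{th consensus} for small $\lambda$. So the printed conclusion fails.

\subsection{The tie $p_{n-1}=1-\hat p$}

Let $n=3$ and $\rho=1$, and let signals be perfect. Then $\hat p=1-c$, and both versions of the product vanish.

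\begin{proposition}
There are $\frac12<\hat p<r<1$ such that, for every small $\lambda$, some ESS has $p_2=1-\hat p$ and $p_3\geq r-O(\lambda)$.
\end{proposition}

\begin{proof}
For $a\in[0,3]$, consider the following strategy. An agent follows a unanimous sample. After a split sample, she plays the minority action with probability $a/3$ and otherwise buys the signal. This is optimal if $p_1=\hat p<p_3$.

Let $y=|x-\theta|$ be the share of wrong actions in the pool. Its next value $y'$ is
\[
g(y)=y^3+ay(1-y)^2
\]
with probability $1-\lambda$, and $1-g(y)$ otherwise. An invariant law for $y$, with $\theta$ uniform and independent of $y$, defines a symmetric steady state. In it, $m=1-\E y$, $D=\E[y(1-y)]$ and $Dp_1=\E[y^2(1-y)]$. Note that $g(y)(1-g(y))=y(1-y)Q_a(y)$, where
\[
Q_a(y):=\big(y^2+a(1-y)^2\big)\big(1+y+y^2-ay(1-y)\big).
\]
For $a\in(0,3]$, $Q_a$ is positive on $[0,1]$, with $Q_a(0)=a$ and $Q_a(1)=3$.

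\smallskip\noindent\textbf{Step 1: choice of $\hat p$ and $r$.} Let $F(y)=8y(1-y)/(5+12y)$ and
\[
J_a(y):=2y-1+\frac{8}{5+12y}-\frac{8Q_a(y)}{5+12g(y)}.
\]
For $a=\frac13$ and $z=1-y$, expanding gives
\begin{align*}
9(5+12y)(5+12g(y))J_a(y)&=1920y^5-2656y^4+288y^3+696y^2-110y+15\\
&=z^3(15z^2-35yz+406y^2)\\
&\qquad+y^3(1866z^2-357yz+153y^2).
\end{align*}
Both quadratic forms are positive definite. By continuity, there are $\underline a\in(\frac13,1)$ and $\xi>0$ such that $J_{\underline a}\geq\xi$ on $[0,1]$. For $a=\underline a$, multiply by $y(1-y)$ and integrate against an invariant law:
\begin{align*}
\xi D&\leq(2p_1-1)D+\E[F(y)-F(g(y))]\\
&=(2p_1-1)D+\lambda\E[F(1-g(y))-F(g(y))]\\
&\leq(2p_1-1+2\lambda)D.
\end{align*}
The last line uses $0\leq F(y)\leq2y(1-y)$ and $\E[g(y)(1-g(y))]=D$. Set $r:=\ln3/\ln(3/\underline a)\in(\frac12,1)$, and fix $\hat p$ with $\frac12<\hat p<\min(r,\frac{1+\xi}{2})$. For small $\lambda$,
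\begin{equation}\label{endpoint}
a=\underline a\ \text{ and }\ D>0\quad\Longrightarrow\quad p_1>\hat p.
\end{equation}

\smallskip\noindent\textbf{Step 2: a perturbed fixed point.} Let $\Psi:=\E[y(1-y)(y-\hat p)]=D(p_1-\hat p)$. In the transition of $y$, replace $g$ by $(1-\ep)g$, with $\ep\in(0,1)$. The invariant laws form a nonempty convex compact set, whose graph in $a$ is closed. A closed-graph correspondence with nonempty convex values, from a compact convex subset of a locally convex space to itself, has a fixed point \citep{Gli}. So there are $a\in[\underline a,3]$ and an invariant law such that $a$ maximizes $a\Psi$, that is,
\begin{equation}\label{fp}
\Psi>0\Rightarrow a=3,\qquad\Psi<0\Rightarrow a=\underline a.
\end{equation}
Invariance gives
\[
\lambda\geq\E[y-g(y)]=\E\big[y(1-y)(1-a+(1+a)y)\big].
\]
The right-hand side is at least $(1-\underline a)D$ if $\Psi<0$, and at least $(4\hat p-2)D$ if $\Psi\geq0$. Thus $D=O(\lambda)$, uniformly in $\ep$.

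In the perturbed chain, $y'\in\{0,1\}$ only if $y=0$. Hence $0=\prob(y=1)=\lambda\prob(y=0)$, and $0<y<1$ almost surely. Moreover, $y'(1-y')\geq(1-\ep)y(1-y)Q_a(y)$. The argument leading to \eqref{growth}, applied to $y(1-y)$ with the inequality reversed, gives $\E\ln((1-\ep)Q_a(y))\leq0$. Comparing $\ln Q_a$ with its chord yields
\begin{equation}\label{lower}
m\ln a+(1-m)\ln3\leq O(\lambda)-\ln(1-\ep).
\end{equation}

\smallskip\noindent\textbf{Step 3: conclusion.} Let $\ep\to0$ along a convergent subsequence. The limit law is invariant for the unperturbed chain. It satisfies $D=O(\lambda)$, \eqref{fp}, and \eqref{lower} with $\ep=0$. For small $\lambda$, \eqref{lower} rules out $a=3$, so $\Psi\leq0$. It also gives $m\geq r-O(\lambda)$. Hence $D>0$, because $D=0$ implies $g(y)=y$ almost surely and so $m=\frac12$. Now \eqref{endpoint} and \eqref{fp} rule out $\Psi<0$. Thus $p_1=\hat p$, and \eqref{pnm}, which uses only symmetry, gives $p_3\geq r-O(\lambda)>\hat p$.
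\end{proof}

\end{document}
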